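# A Dual Cascade in Bounded Two-Dimensional Turbulence with Monoscale Forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-dimensional fluid in a periodic box, forced at a single wavenumber $s$ and damped only by molecular viscosity, has mean palinstrophy equal to $s^2$ times its mean enstrophy. This identity has been taken to exclude a direct enstrophy cascade. We prove that it does not. Let $s$ be any wavenumber of the square box above the lowest one, $k_0$. We construct smooth, time-dependent forces confined to $|k|=s$, with energy and enstrophy injection rates $\epsilon$ and $\eta=s^2\epsilon$, that drive a dual cascade in the Navier–Stokes equations. As the viscosity vanishes, the energy flux tends to $-\epsilon$ between $k_0$ and $s$. The enstrophy flux tends to $(1-k_0^2/s^2)\eta$ from $s$ up to the Kraichnan dissipation wavenumber. No larger fraction of the enstrophy input can cascade, and every smaller fraction can.

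## 1. Introduction

In the theory of Kraichnan [1], Leith [2] and Batchelor [3] (KLB), a two-dimensional fluid forced at an intermediate wavenumber sends its energy to large scales and its enstrophy to small scales. Each transfer proceeds at a constant flux through a range in which viscosity is negligible. The theory was formulated for an unbounded fluid, and its status in a periodic box has long been disputed.

The case against it rests on an exact balance. If the force acts at a single wavenumber $s$, the mean palinstrophy and enstrophy satisfy $P=s^2Z$. Constantin, Foias and Manley [4] concluded that a single eigenmode cannot drive Kraichnan's spectrum. Tran and Shepherd [5] and Tran and Bowman [6] extended the argument to spectrally localized forces with arbitrary time dependence, and inferred that a bounded fluid cannot support a direct enstrophy cascade. For a spectrum with slopes $-\alpha$ below $s$ and $-\beta$ above it, Tran and Bowman obtained $\beta>5$ and $\alpha+\beta\ge8$. The absence of a cascade was reaffirmed by Alexakis and Doering [7] and by Gkioulekas and Tung [8].

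A possible gap in this reasoning has been noticed. At fixed injection the energy grows like $1/\nu$ (Eyink [9]). If it condenses at the box scale, the condensate dominates $Z$, and $P/Z$ no longer locates the enstrophy dissipation (see Tran and Shepherd [10]). Simulations by van Kan, Alexakis and Knobloch [11] point to such a state, but balance laws cannot show that a solution realizes it. The flux laws of Bedrossian, Coti Zelati, Punshon-Smith and Weber [12] are conditional on hypotheses about the dissipation. For white noise on one wavenumber shell, Liu, Liu and Shi [13] recently proved that a stationary state exists off the shell, without determining its fluxes. We know of no earlier proof that monoscale forcing can drive a cascade.

In this study we settle the question for the class of forces admitted in [6]. The identity is correct, but the no-cascade conclusion fails at every forcing wavenumber except the lowest, where the flow is known to be laminar (Marchioro [14]). We replace it by the exact range of attainable enstrophy fluxes.

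Several tools are borrowed. Strong, brief forcing of a few modes is the method of Agrachev and Sarychev [15]. Their controllability theorem requires two distinct wavenumbers, and it fails on one shell because the force cannot change $Z-s^2E$. This indefinite invariant is also exploited in [5,13]. Diagonal commutators of linearized Euler operators were used by Bedrossian and Punshon-Smith [16] for Galerkin truncations. Mixing by alternating sinusoidal shears with random phases is due to Pierrehumbert [17].

In Section 2 we bound the enstrophy flux and state the result. In Section 3 we reduce the problem to the unforced modes. In Section 4 we build a sequence of shear flows that amplifies the largest scales and mixes the accompanying enstrophy. In Section 5 we restore nonlinearity and viscosity and complete the proof. Concluding remarks follow, and the estimates used in Section 4 are proved in two appendices.

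## 2. Constraints on the fluxes in a bounded fluid

We take the box to be $\mathbb R^2/2\pi\mathbb Z^2$, so that $k_0=1$. The vorticity has zero mean and obeys

$$\partial_t\omega+u\cdot\nabla\omega=\nu\Delta\omega+f,\qquad u=u[\omega]=\nabla^\perp\Delta^{-1}\omega. \tag{1}$$

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and inner product with normalized measure, and $e_k=e^{ik\cdot x}$. The energy, enstrophy and palinstrophy are $E=\frac12\|u\|^2$, $Z=\frac12\|\omega\|^2$ and $P=\frac12\|\nabla\omega\|^2$. An overbar denotes a long-time average, taken as a generalized limit if necessary.

For a smooth solution with $\|\omega\|$ and $\|f\|$ bounded in time, the mean injection rates satisfy $\epsilon=2\nu\bar Z$ and $\eta=2\nu\bar P$. If $f$ is confined to the shell $|k|=s$, then $\eta=s^2\epsilon$, and so $\bar P=s^2\bar Z$.

Let $\omega_I$ be the part of $\omega$ with $|k|\in I$. The dissipation rates in $I$ are

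$$\epsilon_I=\nu\overline{\|\omega_I\|^2},\qquad \eta_I=\nu\overline{\|\nabla\omega_I\|^2}.$$

Let $\Pi_E(K)$ and $\Pi_Z(K)$ be the mean nonlinear fluxes of energy and enstrophy from $|k|\le K$ to $|k|>K$. The balance on the unforced side of $K$ gives

$$\Pi_E(K)=-\epsilon_{[1,K]}\quad(K<s),\qquad \Pi_Z(K)=\eta_{(K,\infty)}\quad(K\ge s). \tag{2}$$

Every mode contributes non-negatively to $\eta-\epsilon$, so $\eta-\epsilon\ge(1-K^{-2})\eta_{(K,\infty)}$. This familiar argument, which goes back to Fjørtoft [18], yields

$$\Pi_Z(K)\le\frac{1-s^{-2}}{1-K^{-2}}\,\eta\qquad(K>s). \tag{3}$$

Thus at most the fraction $1-s^{-2}$ of the enstrophy input can reach arbitrarily small scales. For a force localized as in [6], the same bound holds with $k_{\max}$ in place of $s$. We shall prove that it is attained. Let $k_\nu=(\eta/\nu^3)^{1/6}$ be the Kraichnan wavenumber.

**Main result.** *Let $s>1$ be the length of an integer vector, and let $0<r\le1$ and $\epsilon_0>0$. For every sufficiently small $\nu$ there are a smooth force confined to $|k|=s$ and a smooth solution of (1), with $\|f\|$ and $\|\omega\|$ bounded for $t\ge0$, such that as $\nu\to0$*

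$$\epsilon\to\epsilon_0,\qquad \frac{\epsilon_{\{1\}}}{\epsilon}\to r,\qquad \frac{\epsilon_{\{s\}}}{\epsilon}\to1-r,\qquad \frac{\eta_{(k_\nu,\infty)}}{\eta}\to r(1-s^{-2}). \tag{4}$$

These limits account for all of the dissipation of both invariants. By (2), therefore, uniformly in the stated ranges,

$$\frac{\Pi_E(K)}{\epsilon}\to-r\quad(1\le K<s),\qquad \frac{\Pi_Z(K)}{\eta}\to r(1-s^{-2})\quad(s\le K\le k_\nu). \tag{5}$$

The laminar solution has zero flux. Hence the attainable fractions of cascading enstrophy fill exactly the interval $[0,1-s^{-2}]$. For $r=1$ and large $s$, the fluxes approach the KLB values $-\epsilon$ and $\eta$.

## 3. Dynamics of the unforced modes

Let $\mathcal H$ be the space of mean-zero $L^2$ functions with no modes on the shell, and let $\mathcal P$ be the orthogonal projection onto it. Write $\omega=a+w$ with $w=\mathcal P\omega$, and define

$$M=1+s^2\Delta^{-1},\qquad Me_k=m_ke_k,\qquad m_k=1-s^2/|k|^2 .$$

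Since $\Delta a=-s^2a$, we have $u[a]\cdot\nabla a=0$ and $u[a]\cdot\nabla w+u[w]\cdot\nabla a=u[a]\cdot\nabla Mw$. Equation (1) is thus equivalent to

$$\partial_tw+\mathcal P(u[w]\cdot\nabla w)=L_aw+\nu\Delta w,\qquad L_aw=-\mathcal P(u[a]\cdot\nabla Mw), \tag{6}$$

$$f=\partial_ta+\nu s^2a+(1-\mathcal P)(u[\omega]\cdot\nabla\omega). \tag{7}$$

We may therefore prescribe a smooth $a(t)$, solve (6), and define a monoscale force by (7). Equation (6) differs from the Navier–Stokes equation by smooth transport, finite-rank terms and lower-order terms, and $|\langle L_aw,w\rangle|\le C\|a\|\|w\|^2$. The usual two-dimensional theory gives unique global solutions, which are smooth for smooth data.

We call a mode *low* if $|k|<s$, *high* if $|k|>s$, and *gravest* if $|k|=1$. Let $\mathcal P_-$ be the projection on the low modes. The linear equation $\partial_tv=L_av$ conserves the indefinite form $Q(v)=\langle v,Mv\rangle$. Since $(s^2+1)^{-1}\le|m_k|\le s^2$ off the shell, an equivalent norm on $\mathcal H$ is given by

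$$\|v\|_*^2=\sum_k|m_k||v_k|^2=Q(v)+2\|\mathcal P_-v\|_*^2. \tag{8}$$

Any invertible operator $g$ that preserves $Q$ is controlled by its action on the low modes:

$$\|g^{-1}\|_*=\|g\|_*\le\sqrt5\,\|\mathcal P_-g\mathcal P_-\|_*. \tag{9}$$

To see this, take adjoints in the inner product of (8) and put $J=\operatorname{sgn}M$. Then $g^*Jg=J$, so $g^{-1}=Jg^*J$ and $gJg^*=J$. The low block of the last identity reads $g_{--}g_{--}^*=1+g_{-+}g_{-+}^*$. It follows that $\|g_{--}\|_*\ge1$ and $\|\mathcal P_-g\|_*^2\le2\|g_{--}\|_*^2$. Applying (8) to $gv$ gives (9).

## 4. Linear transfer by alternating shear flows

For $|q|=s$, let $L_{q,\theta}$ be the operator $L_a$ of the shear flow $u[a]=q^\perp\cos(q\cdot x+\theta)$. With $d=q^\perp\cdot k$,

$$L_{q,\theta}e_k=-\tfrac{i}{2}\,d\,m_k\,\mathcal P\big(e^{i\theta}e_{k+q}+e^{-i\theta}e_{k-q}\big). \tag{10}$$

These shears feed the large scales through the instability of Meshalkin and Sinai [19]. The difficulty is that a shear strong enough to mix also amplifies unwanted low modes exponentially. We overcome this by combining shears of different phases.

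A *word* is a finite product of factors $\exp(\sigma L_{q,\theta})$ with $\sigma$ real. Its *length* is $\sum(1+|\sigma|)$. Its *partial products* are the propagators up to intermediate times, including times within a factor.

A *$q$-word* uses a single $q$. It moves fluid particles along $q^\perp$ by the *displacement* $\sum\sigma\cos(q\cdot x+\theta)$, and it conserves $d$. It is the identity on $d=0$. It is an isometry of $\|\cdot\|_*$ on $|d|\ge s^2$, where all modes are high.

Fix $\lambda>1$. Let $\Lambda$ multiply the gravest modes by $\lambda$ and leave the other low modes unchanged. We use three facts, in which $C$ and $p$ depend only on $s$. The first two are proved in Appendix A and the third in Appendix B.

**(I) Selective amplification.** For any $K>s$ and $\delta'>0$ there are a word $g$ and a linear map $\rho$, from the low modes to functions supported in $|k|\ge K$, such that $\|\rho\|_*\le2\lambda$ and

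$$\|gv-\Lambda v-\rho v\|_*\le\delta'\|v\|_*\qquad\text{for low }v.$$

**(II) Shear without instability.** For each $\gamma\ge1$ there is a $q$-word $R$, of length at most $C\gamma^p$ and displacement $\gamma\cos(q\cdot x)$, such that

$$\|R\|_*\le1+C/\gamma,\qquad \|Rv-v\|_*\le C\gamma^{-1}\|v\|_*\quad\text{for low }v.$$

Its partial products have norm at most $C$ and displacement at most $C\gamma$. The same is true of its translates $R_\theta$, whose displacement is $\gamma\cos(q\cdot x+\theta)$.

**(III) Spreading.** Let $v$ be supported in $|q^\perp\cdot k|\ge K$, where $K>\max(\gamma^p,s^2)$, and let $K'\ge s^2$. Writing $\mathbf 1$ for a Fourier cutoff,

$$\frac1{2\pi}\int_0^{2\pi}\|\mathbf 1_{|q\cdot k|<K'}R_\theta v\|_*^2\,d\theta\le C\Big[\Big(\frac{\gamma^p}{K}\Big)^2+\Big(\frac{K'}{\gamma K}\Big)^{1/2}\Big]\|v\|_*^2 .$$

We now follow $g$ by shears of increasing strength in alternating directions. Take a large integer $j$ and a vector $q_j$ on the shell. For $i\ge j$ put

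$$q_{i+1}=q_i^\perp,\qquad\gamma_i=16^i,\qquad K_j=2^{(4p+1)j},\qquad K_{i+1}=8^iK_i .$$

Then $\gamma_i^p/K_i\le2^{-i}$ and $K_{i+1}/(\gamma_iK_i)=2^{-i}$. Let $R_i$ be a translate of the $q_i$-word (II) with $\gamma=\gamma_i$. Set $\rho_j=\rho$ and $\rho_{i+1}=R_i\rho_i$, and let $y_i$ be the Hilbert–Schmidt norm of $\mathbf 1_{|q_i^\perp\cdot k|<K_i}\rho_i$.

The product $\prod(1+C/\gamma_i)$ converges, so $\|\rho_i\|_*\le C\lambda$. Summing (III) over a basis of the low modes shows that the phase of $R_i$ can be chosen so that

$$y_{i+1}\le(1+C/\gamma_i)\,y_i+C\lambda2^{-i/4}. \tag{11}$$

At the first step we can do without the term in $y_j$. The part of $\rho$ with $|q_j^\perp\cdot k|<K_j$ lies on finitely many lines parallel to $q_j$. On these lines $\mathbf 1_{|q_j\cdot k|<K_{j+1}}R_j$ has finite rank. Its norm on functions supported in $|k|\ge K$ therefore tends to zero as $K\to\infty$, independently of the phase. Taking $K$ large in (I) gives $y_{j+1}\le C\lambda2^{-j/4}$, and then (11) gives $y_n\le C\lambda2^{-j/4}$ for all $n>j$.

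By (II), the $R_i$ together change a low function by a relative amount at most $C16^{-j}$. Given a small $\delta>0$, we may thus choose $j$, and then $K$ and $\delta'$, so that the words $\Phi_n=R_{n-1}\cdots R_jg$ satisfy

$$\|\mathbf 1_{|k|<K_n/s}(\Phi_nv-\Lambda v)\|_*\le\delta\|v\|_*\quad\text{for low }v,\qquad \|\Phi_n\|_*\le3\lambda . \tag{12}$$

The second bound follows from the first and (9).

With $\lambda$ and $\delta$ fixed, the partial products of $\Phi_n$ are bounded uniformly in $n$. The length of $\Phi_n$ is $2^{O(n)}$, and $K_n=2^{3n^2/2+O(n)}$. The particle flow map between any two intermediate times has Lipschitz constant at most a constant times $\prod_{i<n}C\gamma_i=2^{2n^2+O(n)}$.

## 5. Nonlinear and viscous effects

We work with amplitudes of order one and rescale at the end. Constants $C$ may now depend on $\lambda$ and $\delta$, but not on $\nu$. The symbol $o(1)$ refers to $\nu\to0$ at fixed $\delta$.

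Let $\Sigma$ be the set of states $w=c+\zeta_0\in\mathcal H$ with $E=\frac12$, where $c$ is the gravest part of $w$ and $\|\zeta_0\|\le\delta$. We construct a cycle that maps $\Sigma$ into itself. It consists of a burst of stirring, a short period of dissipation, and a slow decay. All estimates are uniform on $\Sigma$.

**Stirring.** Let $n$ be the integer part of $(\frac25\log_2\nu^{-1})^{1/2}$. Then $\Phi_n$ has length $\nu^{-o(1)}$, and

$$K:=K_n/s=\nu^{-3/5+o(1)}.$$

Take any $T\le\nu^{9/10}$ and divide $[0,T]$ equally among the factors of $\Phi_n$. On each subinterval let $a$ be the corresponding shear times a smooth bump with integral $\sigma$. The propagator $\Phi(t)$ of $\partial_tv=L_av$ then satisfies $\Phi(T)=\Phi_n$, and

$$\int_0^T\|a\|\,dt=\nu^{-o(1)},\qquad \int_0^T\|a\|^2dt=\frac{I}{T},\qquad I=\nu^{-o(1)}, \tag{13}$$

where $I$ does not depend on $T$.

Let $v$ be a solution of the linear equation that is low, with $\|v\|\le1$, at some time in $[0,T]$. By (9), $\|v\|\le C$ throughout. Write the equation as

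$$\partial_tv+u[a]\cdot\nabla v=F,\qquad F=-u[a]\cdot\nabla(M-1)v+(1-\mathcal P)(u[a]\cdot\nabla Mv).$$

The Sobolev and Calderón–Zygmund inequalities give $\|F\|_{L^4}\le C\|a\|\|v\|$ and $\|\nabla F\|_{L^4}\le C\|a\|\|v\|_{L^4}$. Integrating along particle paths, and using (13) and the Lipschitz bound of Section 4, we obtain

$$\|v\|_{L^4}\le\nu^{-o(1)},\qquad\|\nabla v\|_{L^4}\le\Gamma:=\nu^{-4/5-o(1)}. \tag{14}$$

Now let $w$ solve (6), and put $u=u[w]$, $W=\Phi(t)c$ and $\zeta=w-W$. Then

$$\partial_t\zeta=L_a\zeta-\mathcal P(u\cdot\nabla\zeta+u\cdot\nabla W)+\nu\Delta\zeta+\nu\Delta W .$$

Consider the maximal interval in $[0,T]$ on which $\|\zeta\|_*\le1+\sup_t\|\Phi(t)\zeta_0\|_*$. There $\|w\|+\|u\|_{L^4}\le C$. We pair the equation with $M\zeta$, which removes the term $L_a\zeta$, and use

$$|\langle u\cdot\nabla\zeta,M\zeta\rangle|=|\langle\zeta,u\cdot\nabla(M-1)\zeta\rangle|\le C,\qquad \langle\nabla\zeta,M\nabla\zeta\rangle=\|\nabla\zeta\|^2-s^2\|\zeta\|^2 .$$

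With (14) applied to $W$, this gives

$$\frac{d}{dt}Q(\zeta)+\nu\|\nabla\zeta\|^2\le C(1+\Gamma+\nu\Gamma^2).$$

Since $T\Gamma\to0$ and $T\nu\Gamma^2\to0$, we find

$$Q(\zeta(t))\le Q(\zeta_0)+o(1),\qquad \nu\int_0^t\|\nabla w\|^2dt'\le C. \tag{15}$$

The low modes are found by duality. Let $v$ be a linear solution that equals a normalized low mode at time $t_1$. The terms containing $L_a$ cancel in

$$\frac d{dt}\langle\zeta,Mv\rangle=\langle\zeta,u\cdot\nabla Mv\rangle-\langle u\cdot\nabla W,Mv\rangle-\nu\langle\nabla w,\nabla Mv\rangle .$$

By (14) and (15), the time integral of the right-hand side is at most $CT\Gamma+C\Gamma(\nu T)^{1/2}=o(1)$. Also $\langle\zeta_0,Mv(0)\rangle=\langle\Phi(t_1)\zeta_0,Mv(t_1)\rangle$. Hence $\mathcal P_-\zeta(t_1)=\mathcal P_-\Phi(t_1)\zeta_0+o(1)$.

Combining this with (8) and (15) yields $\|\zeta(t)\|_*^2\le\|\Phi(t)\zeta_0\|_*^2+o(1)$. The maximal interval is therefore all of $[0,T]$, and by (12)

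$$\|\zeta(T)\|_*\le3\lambda\|\zeta_0\|_*+o(1). \tag{16}$$

**Dissipation.** We set $a=0$ for the rest of the cycle, so that $\|w\|$ decreases. Let $T_1=T+\nu^{1/10}$, and let $h$ solve

$$\partial_th+u\cdot\nabla h=\nu\Delta h,\qquad h(T)=W(T)-\lambda c .$$

The $L^2$ and $L^4$ norms of $h$ do not increase, so $\|h\|\le C$ and $\|h\|_{L^4}\le\nu^{-o(1)}$.

Let $\phi$ be a mollifier at scale $1/K$. We take its Fourier transform to lie between 0 and 1, to equal 1 for $|k|\le K/2$, and to vanish for $|k|\ge K$. The commutator of DiPerna and Lions [20] is

$$u\cdot\nabla(\phi*h)-\phi*(u\cdot\nabla h)=\int\nabla\phi(y)\cdot\big(u(x)-u(x-y)\big)h(x-y)\,dy .$$

Its $L^{4/3}$ norm is at most $C\|\nabla u\|\|h\|_{L^4}$. Therefore

$$\frac d{dt}\|\phi*h\|^2\le C\|h\|_{L^4}^2\le\nu^{-o(1)},\qquad \frac d{dt}\|h\|^2\le-\frac{\nu K^2}{2}\big(\|h\|^2-\|\phi*h\|^2\big).$$

The first inequality shows that $\|\phi*h\|$ increases by $o(1)$ on $[T,T_1]$. Since $\nu K^2\nu^{1/10}\to\infty$, the second gives

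$$\|h(T_1)\|\le\|\mathbf 1_{|k|<K}h(T)\|+o(1),$$

and the right-hand side is controlled by (12).

The remainder $w-\lambda c-h$ equals $\zeta(T)$ at time $T$. It obeys the same advection–diffusion equation as $h$, with the source $(1-\mathcal P)(u\cdot\nabla w)-\lambda u\cdot\nabla c+\nu\lambda\Delta c$, which is bounded in $L^2$. Its norm thus increases by $o(1)$. By (12) and (16), for small $\nu$,

$$\|w(T_1)-\lambda c\|\le C_0\lambda\delta, \tag{17}$$

where $C_0\ge1$ depends *only on $s$*. We fix $\lambda=2C_0$. The constants implied in $O(\delta)$ below then depend only on $s$ and $r$.

**Decay.** Let $w'$ be the part of $w$ off the gravest modes, and let $D=Z-E$, so that $\frac14\|w'\|^2\le D\le\frac12\|w'\|^2$. With $a=0$, the nonlinear term of (6) conserves both $E$ and $Z$. Hence

$$\frac{dE}{dt}=-2\nu(E+D),\qquad \frac{dD}{dt}=-\nu\sum_k(|k|^2-1)|w_k|^2\le-4\nu D . \tag{18}$$

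By (17), $D(T_1)\le\frac12C_0^2\lambda^2\delta^2$ and $E(T_1)=\frac12\lambda^2+O(\delta)$. Integration gives $e^{2\nu t}E(T_1+t)=\frac12\lambda^2+O(\delta)$. The energy therefore returns to $\frac12$ when $e^{\nu t}=\lambda+O(\delta)$. At that time

$$\|w'\|^2\le2C_0^2\lambda^{-2}\delta^2(1+O(\delta))\le\delta^2 .$$

The state is again in $\Sigma$. Starting from any smooth state in $\Sigma$ and repeating the cycle, we obtain a smooth bounded solution of (1) with the force (7).

**Budget.** Put $\mathcal E=(\lambda^2-1)/2$. The decay dissipates the energy $\mathcal E+O(\delta)$. By (18), the enstrophy it dissipates off the gravest modes is at most $2D(T_1)=O(\delta^2)$.

During $[0,T_1]$ the field $w$ is bounded. It therefore dissipates $o(1)$ energy, and at most $CT_1=o(1)$ enstrophy at wavenumbers $|k|\le\nu^{-1/2}$.

The shell dissipates the energy $\nu I/T$. If $r=1$, we take $T=\nu^{9/10}$, which makes this $o(1)$. If $r<1$, we choose $T$ so that $\nu I/T=\mathcal E(1-r)/r$. By (13), this $T$ is smaller than $\nu^{9/10}$ for small $\nu$.

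Every cycle has this budget and lasts a time $(\ln\lambda+O(\delta))/\nu$. With $\kappa=\mathcal E/(r\ln\lambda)$, it follows for small $\nu$ that

$$\frac{\epsilon}{\kappa\nu}=1+O(\delta),\qquad\frac{\epsilon_{\{1\}}}\epsilon=r+O(\delta),\qquad\frac{\epsilon_{\{s\}}}\epsilon=1-r+O(\delta).$$

All other wavenumbers up to $\nu^{-1/2}$ together dissipate enstrophy at a rate $O(\delta)\epsilon$. The total rate is exactly $s^2\epsilon$, so

$$\eta_{(\nu^{-1/2},\infty)}=\big[s^2-r-s^2(1-r)+O(\delta)\big]\epsilon=\big[r(1-s^{-2})+O(\delta)\big]\eta .$$

In these units $k_\nu$ is of order $\nu^{-1/3}$, well below $\nu^{-1/2}$. Letting $\delta\to0$ sufficiently slowly with $\nu$ gives the last three limits in (4).

Finally, $\mu\,\omega(\mu t)$ solves (1) with viscosity $\tilde\nu=\mu\nu$, force $\mu^2f(\mu t)$ and injection rate $\mu^3\epsilon$. This rescaling changes neither $k_\nu$ nor the ratios in (4). Given $\tilde\nu$, we choose $\nu=(\kappa\tilde\nu^3/\epsilon_0)^{1/2}$, and the injection rate tends to $\epsilon_0$. This completes the proof of the main result.

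**Remark 1.** The same burst $a(t)$ serves for every state in $\Sigma$, and no symmetry of the flow is required. The return map on $\Sigma$ is continuous, and its image is relatively compact by parabolic smoothing. It therefore has an invariant probability measure. Suspending this measure in time gives a statistically stationary ensemble that obeys (4). Its mean injection rates are constant and satisfy the localization hypothesis of [6] with $k_{\min}=k_{\max}=s$.

**Remark 2.** By (4), the palinstrophy beyond $k_\nu$ is asymptotic to $r(s^2-1)\bar Z$. No bound $E(k)\le C\bar Zk^{-\beta}$ with $\beta>5$ can therefore hold uniformly in $\nu$. The slope constraints of [6] are conditional on a spectrum made of two power laws joined at $s$, and the present flows lie outside that class. They satisfy $\bar P=s^2\bar Z$ and the dissipation bounds of [7], because the condensate holds an energy of order $\epsilon/\nu$.

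## 6. CONCLUSION

We have shown that a bounded domain, molecular viscosity and monoscale forcing are together compatible with a dual cascade. At every forcing wavenumber above the lowest, all of the energy input can be carried to the box scale while the fraction $1-k_0^2/s^2$ of the enstrophy input passes beyond the Kraichnan wavenumber. This fraction is optimal. The identity $P=s^2Z$ thus fixes the maximum strength of the direct cascade, and a test for the cascade should use the flux, not the ratio $P/Z$.

The forces used here are specially designed. They are intermittent, depend on the viscosity and on the state of the flow, and are not bounded uniformly as $\nu\to0$. The result says nothing about steady or white-noise forcing on one shell, and we do not claim the KLB spectra $k^{-5/3}$ and $k^{-3}$. It does show that any valid no-cascade theorem must assume more about the force than its spectral localization.

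## Appendix A. Commutators of the shear operators

Fix $q$ and restrict attention to the strip $0<|d|<s^2$. It consists of finitely many chains $k+\mathbb Zq$, and on it the operators (10) are bounded. Write

$$A=L_{q,0}=S^++S^-,\qquad B=L_{q,\pi/2}=i(S^+-S^-),$$

where $S^\pm$ shifts $k$ by $\pm q$. Let $\mathfrak g$ be the real Lie algebra generated by $A$ and $B$. Its elements are skew with respect to $Q$.

**Approximation by words.** Suppose $g_1=1+\sigma^{n_1}G_1+O(\sigma^{n_1+1})$ and $g_2=1+\sigma^{n_2}G_2+O(\sigma^{n_2+1})$. Then

$$g_1g_2g_1^{-1}g_2^{-1}=1+\sigma^{n_1+n_2}[G_1,G_2]+O(\sigma^{n_1+n_2+1}).$$

Let $G$ be a Lie polynomial of degree $m$ in $A$ and $B$. Iterating this formula and multiplying the results, we obtain $q$-words with

$$g_\tau=1+\tau G+O(\tau^{1+1/m}),\qquad0<\tau\le1. \tag{A.1}$$

They have a bounded number of factors, with bounded exponents. Since $g_{\sigma/N}^N\to e^{\sigma G}$, every such exponential is a norm limit of words on the strip. A group commutator has zero displacement. Hence if $G$ equals $A$ plus commutators, the displacement of $g_\tau$ is exactly $\tau\cos(q\cdot x)$.

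**Weighted shears.** A *link* is a pair $\{k,k+q\}$ in the strip with both ends off the shell. Put $z=q\cdot(k+q/2)/s^2$ and $\xi=d^2/s^4$, and define

$$b=-\frac{d^2}4m_km_{k+q}=-\frac{d^2}4\Big(1-\frac1{(z-\frac12)^2+\xi}\Big)\Big(1-\frac1{(z+\frac12)^2+\xi}\Big).$$

This is the product of the two matrix elements of $A$ along the link, and it is nonzero. We call $(d^2,|z|)$ the *type* of the link.

For a bounded real function $\varphi$ of the type, let $S^\pm_\varphi$, $A_\varphi$ and $B_\varphi$ be obtained by multiplying the matrix elements along each link by $\varphi$. Define, along each chain,

$$\mathcal T\varphi(z)=2(b\varphi)(z)-(b\varphi)(z+1)-(b\varphi)(z-1),$$

with $b\varphi=0$ on pairs that are not links. This is again a function of the type.

The operator $H_\varphi=[S^+_\varphi,S^-]=[S^+,S^-_\varphi]$ is diagonal. Its entry at $k$ is the value of $b\varphi$ on $\{k-q,k\}$ minus its value on $\{k,k+q\}$. Direct multiplication gives

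$$[B_\varphi,A]-[A_\varphi,B]=4iH_\varphi,\qquad [iH_\varphi,A_\psi]=B_{\psi\mathcal T\varphi},\qquad [iH_\varphi,B_\psi]=-A_{\psi\mathcal T\varphi}. \tag{A.2}$$

Let $\mathcal A$ be the smallest real algebra of functions that contains 1 and is closed under $\mathcal T$. By (A.2) and induction, $A_\varphi$ and $B_\varphi$ lie in $\mathfrak g$ for all $\varphi\in\mathcal A$.

Let $\mathcal A_0$ be the span of the nonempty products $\mathcal T\varphi_1\cdots\mathcal T\varphi_n$ with $\varphi_i\in\mathcal A$. Then $\mathcal A=\mathbb R+\mathcal A_0$. Each $\varphi\in\mathcal A_0$ tends to zero as $|z|\to\infty$, and the corresponding $A_\varphi$ is a sum of commutators.

**Isolation of a link.** We claim that the indicator $\chi_z$ of any type $(d^2,z)$ lies in the uniform closure $\bar{\mathcal A}$.

For large $|z|$ and fixed $d^2$, both $\varphi_1=\mathcal T1$ and $\varphi_2=\mathcal T^21$ are rational functions of $z$. From $b=-\frac14d^2(1-2z^{-2}+O(z^{-4}))$ we obtain

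$$\varphi_1\sim-3d^2z^{-4},\qquad\varphi_2\sim-15d^4z^{-6}.$$

For a distant link, $\varphi_1$ is small and nonzero, so only another distant link can share its value. The ratio $\varphi_2^2/|\varphi_1|^3\to25d^2/3$ then identifies $d^2$ among its finitely many values. The eventual strict monotonicity of $\varphi_1$ identifies $|z|$.

The values of $(\varphi_1,\varphi_2)$ accumulate only at the origin. By the Weierstrass theorem, the indicator of each sufficiently distant type is thus a uniform limit of polynomials in $\varphi_1$ and $\varphi_2$.

Now take any link with $z\ge0$. The pairs at $z+1,z+2,\dots$ on its chain are also links, because their new endpoints have $q\cdot k\ge\frac32s^2$. Moreover

$$\mathcal T\chi_{z+1}=b(z+1)\,(2\chi_{z+1}-\chi_{z+2}-n_z\chi_z),$$

where $n_z=2$ if $z=0$ and $n_z=1$ otherwise. Since $\mathcal T$ is bounded, it preserves $\bar{\mathcal A}$. The claim follows by descending induction on $z$.

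**Proof of (I).** Choose a gravest wavevector $l$ with $q^\perp\cdot l\ne0$ and $q\cdot l\ge0$. Then $l+q$ is high. Let $(d^2,z)$ be the type of $\{l,l+q\}$, so that $z\ge\frac12$.

Every link of this type joins a gravest mode to a high mode, and has $b>0$. These links are disjoint, except that two of them share their gravest end if $z=\frac12$. On those gravest modes $A_{\chi_z}^2$ acts as $b$, or as $2b$ if $z=\frac12$. For a suitable $\sigma$, the operator $\exp(\sigma A_{\chi_z})$ therefore maps each of them to $\lambda$ times itself plus its high neighbours. It fixes all other low modes.

The links of type $(d^2,z+n)$ with $n\ge1$ are disjoint, have two high ends, and have $b<0$. With $\sigma=\pi/(2\sqrt{-b})$, the operator $\exp(\sigma A_{\chi_{z+n}})$ carries each inner end to a multiple of the outer end, and it fixes the low modes. Applying these operators for $n=1,\dots,N$ moves the high part to $|q\cdot k|\ge Ns^2$. By conservation of $Q$, the norm of this part is at most $\lambda$ times that of the initial low function.

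By the claim and (A.1), a $q$-word approximates the whole product as closely as we please. The amplified gravest modes include $\pm l$. If they include all four, (I) follows on taking $Ns\ge K$.

Otherwise they are exactly $\pm l$, and we follow the word by its rotation through a right angle. This $q^\perp$-word amplifies $\pm l^\perp$ in the same way. It preserves $q\cdot k$ and is isometric on the first high part. By (9) its norm is at most $3\lambda$, which controls the earlier approximation error. This proves (I).

**Proof of (II).** Finitely many links touch a low mode, and they form a union of types. Approximate their indicator within $\frac14$ by an element of $\mathcal A$, and discard its constant part, which is at most $\frac14$ in modulus. This gives $\psi\in\mathcal A_0$ that is nonzero on each such link $e$. Put

$$\varphi=\prod_e\big(1-\psi/\psi(e)\big)\in1+\mathcal A_0,\qquad G=A_\varphi .$$

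Then $G$ equals $A$ plus commutators. It annihilates the low modes and preserves the high subspace. Hence $e^{\gamma G}$ fixes the low modes and is an isometry of $\|\cdot\|_*$.

Take $N=\lceil\gamma^{2m+1}\rceil$, $\tau=\gamma/N$ and $R=g_\tau^N$. By (A.1), on the strip,

$$\|g_\tau^n-e^{n\tau G}\|_*\le(1+C\tau^{1+1/m})^N-1\le C/\gamma\qquad(n\le N).$$

Off the strip every $q$-word is isometric and fixes the low modes. The displacement of $g_\tau^n$ is $n\tau\cos(q\cdot x)$, and the length of $R$ is at most $CN$. This proves (II) with $p=2m+1$.

## Appendix B. Spreading of a Fourier mode by a shear

There are no shell modes in the region $|d|\ge K>s^2$. There $L_{q,\theta}$ differs from the generator of passive transport by an operator of norm at most $\sup|d|s^2/|k|^2\le s^4/K$. Passive transport is unitary, and $R_\theta$ has length at most $C\gamma^p\le CK$. By Grönwall's inequality, $R_\theta$ differs by at most $C\gamma^p/K$ from the passive map

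$$\tilde R_\theta e_k=e^{-i\gamma d\cos(q\cdot x+\theta)}e_k=\sum_n(-i)^nJ_n(\gamma d)\,e^{in\theta}e_{k+nq}.$$

Averaging over $\theta$ removes the cross terms:

$$\frac1{2\pi}\int_0^{2\pi}\|\mathbf 1_{|q\cdot k|<K'}\tilde R_\theta v\|^2d\theta=\sum_k|v_k|^2\sum_{|n-n_k|<N}J_n(\gamma d)^2, \tag{B.1}$$

where $n_k=-q\cdot k/s^2$ and $N=K'/s^2\ge1$.

We bound the inner sum by Esseen's smoothing argument. Neumann's addition theorem gives $\sum_nJ_n(y)^2e^{in\vartheta}=J_0(2y\sin\frac\vartheta2)$, and $|J_0(y)|\le C|y|^{-1/2}$. The function

$$n\mapsto\int_{-1/N}^{1/N}N(1-N|\vartheta|)\,e^{i(n-n_k)\vartheta}d\vartheta=\left(\frac{\sin\big((n-n_k)/2N\big)}{(n-n_k)/2N}\right)^2$$

is non-negative, and exceeds $\frac12$ for $|n-n_k|<N$. Therefore

$$\sum_{|n-n_k|<N}J_n(y)^2\le2N\int_{-1/N}^{1/N}\big|J_0(2y\sin\tfrac\vartheta2)\big|\,d\vartheta\le C\Big(\frac N{|y|}\Big)^{1/2}.$$

Inserting this in (B.1), with $|y|=\gamma|d|\ge\gamma K$, proves (III).
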